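# Independent XX, YY and ZZ Couplings of Three-Josephson-Junction Flux Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capacitively coupled three-junction flux qubits develop $YY$ and $ZZ$ interactions that appear together and are fixed at fabrication. We remove both restrictions and identify what their removal requires. With gate charges on symmetric three-junction qubits, one fixed circuit produces every combination of gaps and $XX$, $YY$ and $ZZ$ couplings in a neighborhood of zero, using only static voltages and fluxes. For two qubits the effective Hamiltonian equals the target exactly. On an arbitrary graph it does so up to terms of higher order. We then consider any circuit without gate charges whose qubit levels span an energy $W$ and lie a gap $G$ below the rest of the spectrum. In a localized basis, its couplings obey $J_{zz}+|J_{yy}|\le c\,(W^2/G)\ln(3+G/W)$. The constant $c$ is independent of the circuit, the coupling strength and the number of qubits, and the logarithm cannot be removed.

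---

Analog quantum simulators and annealers benefit from qubit interactions along several directions, each under separate control. Flux qubits [1] are attractive for this purpose because their anharmonicity allows couplings as large as the qubit gap. Their natural interaction, however, involves only the persistent current $\sigma^x$, and present annealers obtain transverse couplings through encodings [2].

Capacitors provide further interactions [3,4]. Hita-Pérez *et al.* [5,6] studied numerically two three-junction flux qubits (3JJQs) joined by a capacitor and a junction. They found strong couplings of the form $J(\sigma^z_1\sigma^z_2\pm\sigma^y_1\sigma^y_2)+J_{xx}\sigma^x_1\sigma^x_2$. In all their topologies the $YY$ term came with a similar $ZZ$ term, and the tuning of these terms was left open. Kerman [7] proposed a larger, multi-loop qubit in which Aharonov–Casher interference keeps the transverse moments finite at zero gap, and supported it with semiclassical estimates and simulations. Such interference is sensitive to charge noise, so one would like to know whether it can be avoided. Circuits without it have no sign problem in the phase basis [8,9]. Their effective qubit models can nevertheless be non-stoquastic, and Ciani and Terhal [8] cured this only for weak coupling.

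In this work we prove two results. The first makes all the couplings of Ref. [5] independent and tunable *in situ*, while keeping single-loop qubits with three fixed junctions. The second shows that gate charges are necessary for this in the anharmonic limit, at any coupling strength and with any coupler.

We first fix the framework. A circuit with node phases $\varphi$, charges $n=-i\nabla$ and gate charges $n_g$ has the Hamiltonian

$$H=2e^2\,(n+n_g)^T\mathbf C^{-1}(n+n_g)+U(\varphi).\tag{1}$$

The phases may be periodic or extended. The potential $U$ is real, continuous, and confining along the extended directions.

Let the lowest $d$ levels have width $W=E_d-E_1$ and gap $G=E_{d+1}-E_d>0$, with $d=2^N$ for $N$ qubits. A *frame* is an orthonormal basis $w=(w_1,\dots,w_d)$ of these levels, and $(H_{\rm eff})_{ab}=\langle w_a|H|w_b\rangle$. The exact Schrieffer–Wolff transformation (SWT) [10] selects a frame through the polar factor of the overlap matrix with a set of uncoupled states [5]. For persistent-current states $|L\rangle,|R\rangle$ we use

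$$\sigma^x=|L\rangle\langle L|-|R\rangle\langle R|,\qquad \sigma^z=-|L\rangle\langle R|-|R\rangle\langle L|,\qquad \sigma^y=i\sigma^x\sigma^z .$$

We now describe the tunable circuit. Each qubit is a 3JJQ with equal junctions ($\alpha=1$), no shunt, and half a flux quantum in its loop. The junctions have capacitance $C$, and $r=E_J/E_C$. Node 0 is grounded, and nodes 1 and 2 carry gate charges close to $1/3$.

At $n_g=(1/3,1/3)$ the three tunneling paths cancel and leave an exact doublet [11], which is the ground level for large $r$. With $s_i=(-1)^i$, the phases and voltages of nodes $i=1,2$ project onto this doublet as

$$\sin\varphi_i\to s_i\,g\,\sigma^x,\qquad \cos\varphi_i\to b_0+b_1\sigma^z+s_ib_2\sigma^y,\qquad V_i\to v_1\sigma^z+s_iv_2\sigma^y.\tag{2}$$

We call $r$ *admissible* if the doublet is the isolated ground level and $g,b_1,b_2,v_1,v_2$ are nonzero. The second condition fails only on a discrete set of $r$. Hence all sufficiently large $r$ outside that set are admissible (Supplementary Material A).

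Place $N$ such qubits on the vertices of a graph, and equip each edge with two kinds of elements.

- A Cooper-pair box, with capacitance $C_b$, Josephson energy $E_b>0$ and gate charge $q$, is joined by capacitors $\gamma C$ to node 2 of one qubit and node $1'$ of the other. This is the electrostatic transformer of Averin and Bruder [12].
- Four balanced dc-SQUIDs join nodes $i,j'\in\{1,2\}$. Their loops are biased so that they contribute $-E_{ij}\cos(\varphi_i-\varphi_j')$, with $E_{ij}$ tunable through zero.

We neglect loop inductances and the capacitances of the coupling SQUIDs. The reference states for the SWT are products of the uncoupled doublets and the box ground states.

**Theorem 1.** *For every finite graph and admissible $r$ there are $j_0,\gamma_0>0$ with the following property. Fix $0<\gamma<\gamma_0$. For any real numbers $\Delta_k$ and $J^{kl}_{\mu\mu}$ of modulus at most $j_0\gamma^2$, the gate charges and the $E_{ij}$ can be set so that the exact SWT gives, up to a constant,*

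$$H_{\rm eff}=\sum_k\frac{\Delta_k}{2}\sigma^z_k+\sum_{\text{edges }kl}\ \sum_{\mu=x,y,z}J^{kl}_{\mu\mu}\,\sigma^\mu_k\sigma^\mu_l+H_{\rm rest}.\tag{3}$$

*For two qubits, $H_{\rm rest}=0$. In general $H_{\rm rest}=O(\gamma^3)$, and it contains neither one-qubit terms nor two-qubit terms on edges.*

One device thus realizes a pure $YY$ coupling, a pure $ZZ$ coupling, a Heisenberg coupling of either sign, or no coupling. All ratios $J/\Delta$ are available, including $\Delta=0$.

The mechanism is visible at leading order. Let $\mathcal E(q)$ be the ground energy of the box and $\kappa(q)=\mathcal E''(q)/4e^2$ its inverse quantum capacitance. Then

$$
\begin{aligned}
J_{xx}&=-g^2\sum_{ij}s_is_jE_{ij},\\
J_{yy}&=(b_2/g)^2J_{xx}-\gamma^2C^2v_2^2\,\kappa(q),\\
J_{zz}&=\gamma^2C^2v_1^2\,\kappa(q)-b_1^2\sum_{ij}E_{ij}.
\end{aligned}\tag{4}
$$

Since $\mathcal E$ is periodic, $\kappa$ takes both signs. The two remaining combinations of the $E_{ij}$ cancel the $YZ$ and $ZY$ terms, and the qubit gate charges set the gaps.

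We next turn to circuits with $n_g=0$, such as those of Refs. [3–6]. Their frames can be chosen real, and their persistent-current states are nearly positive and nearly disjoint. To measure this, call $\chi=(\chi_1,\dots,\chi_d)$ a *disjoint family* if $\chi_a\ge0$ and $\chi_a\chi_b=0$ for $a\ne b$. Define

$$\eta=\min_\chi\frac1d\int|w-\chi|^2\,d\varphi,\qquad \xi=\min_\chi\frac1d\int|w|\,|w-\chi|\,d\varphi\ \le\sqrt\eta ,$$

where $|\cdot|$ is the Euclidean norm on $\mathbb R^d$. Both minima are attained by keeping, at each point, only the largest positive component of $w$.

A real symmetric matrix $K$ is *stoquastic* if $K_{ab}\le0$ for $a\ne b$. We measure the distance to such matrices in the normalized trace norm,

$$\delta=\min_K\|H_{\rm eff}-K\|_1/d .$$

The matrices $\sigma^z_k\sigma^z_l\pm\sigma^y_k\sigma^y_l$ have nonnegative entries, zero diagonal and norm 2. Taking their trace against $H_{\rm eff}$ gives, for every pair of qubits,

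$$J_{zz}+|J_{yy}|\le2\delta.\tag{5}$$

**Theorem 2.** *Let $n_g=0$, $d\ge2$, $\epsilon=W/G$ and $\ell(\epsilon)=\epsilon\ln(3+1/\epsilon)$. There is an absolute constant $c$ such that the following hold.*

*(a) Every real frame, including that of the SWT, has $\delta\le5W\xi$.*

*(b) There is a frame with $\eta\le c\epsilon$ and $\delta\le cW\ell(\epsilon)$. Any real frame with localization error $\eta'$ agrees with it up to a relabeling and a mean-square error $c(\epsilon+\eta')$ per state.*

*(c) Let $d=4$. Suppose that an involution of the phases, such as $\varphi\to-\varphi$, preserves $H$, and that two of the four levels are even and two are odd. Then*

$$J_{zz}:=\tfrac14\Big(\sum_{\rm even}E_i-\sum_{\rm odd}E_i\Big)\le cW\ell(\epsilon).\tag{6}$$

*(d) There are Hamiltonians (1) with $\epsilon\to0$ and $J_{zz}=(\frac1{16}+o(1))W\ell(\epsilon)$. For them, every frame with $\eta=O(\epsilon)$ has $\delta\ge(\frac1{16}-o(1))W\ell(\epsilon)$.*

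At the symmetry point the SWT represents parity as $\sigma^z_1\sigma^z_2$. The quantity in Eq. (6) is therefore exactly the $J_{zz}$ of Ref. [5], and that inequality involves only measurable energies.

Equation (5) and part (b) explain why a strong $YY$ term does not appear alone. Up to a fraction $O(\ell(\epsilon))$ of the bandwidth, $J_{zz}\le-|J_{yy}|$. The interaction $J(\sigma^z_1\sigma^z_2\pm\sigma^y_1\sigma^y_2)$ with $J<0$ lies on the boundary of this region. Resonators and other mediating circuits are additional coordinates in Eq. (1), so they obey the same bound when their excitations lie above the qubit levels.

In contrast, Theorem 1 realizes $\frac\Delta2(\sigma^z_1+\sigma^z_2)+\Delta\sigma^y_1\sigma^y_2$ with $\epsilon=O(\gamma^2)$. Its two pair-tunneling amplitudes have opposite signs, and no choice of phases for the four current states makes it stoquastic.

Theorem 2 is related to the theory of metastability. There, slow modes are approximated by disjoint wells [13] and slow dynamics by jump processes [14,15]. Our proof borrows the variational form of soft capacities [16] and the radial spectral embedding of Ref. [17]. It adds an optimal bound on the signs of the exact effective Hamiltonian, derived from the spectrum alone and uniform in $d$.

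To conclude, three-junction flux qubits support independently tunable $XX$, $YY$ and $ZZ$ interactions, and in the anharmonic limit this freedom requires gate charges.

Several quantitative questions remain. The couplings of Theorem 1 can dominate the qubit gaps, but their guaranteed absolute size is only of order $\gamma^2$, and the qubits are sensitive to charge noise at first order. Finding the best operating point needs a numerical study, which we have not performed. We have not optimized $c$, so part (a) of Theorem 2 is the bound to use for a specific device. Finally, part (d) establishes optimality within the class (1), and particular circuits may obey stronger bounds.

## Supplementary Material

Supplementary Material A derives Eq. (2) and proves Theorem 1. Supplementary Material B proves Theorem 2.

## Data Availability Statement

This work is analytical and produced no data.

## Supplementary Material A: Effective Hamiltonian of the tunable circuit

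**Symmetries of one qubit.** Put $\theta=(\varphi_1-\pi,\ \pi-\varphi_2,\ \varphi_2-\varphi_1)$ and $\omega=e^{2\pi i/3}$, and absorb the gate charges into the boundary conditions. On the plane $\sum_j\theta_j=0$,

$$H_q=-4E_C\nabla^2+E_J\sum_j\cos\theta_j,\qquad \psi(\theta+t)=\omega\psi(\theta),$$

where $t$ is any cyclic permutation of $2\pi(1,0,-1)$. This is a honeycomb Schrödinger operator at a corner of the Brillouin zone. We follow the strategy of Ref. [18], continuing analytically from $r=0$.

Three symmetries act:

$$\mathcal R\psi=\psi(\theta_3,\theta_1,\theta_2),\qquad S\psi=\psi(-\theta_2,-\theta_1,-\theta_3),\qquad T\psi=\psi^*(-\theta).$$

Both $S$ and $T$ exchange the sectors $\mathcal R=\bar\omega$ and $\mathcal R=\omega$. The operator $S$ swaps nodes 1 and 2. Up to a phase, $T$ is complex conjugation in the charge basis.

**The lowest level with $\mathcal R=\bar\omega$ is simple for every real $r$.** It suffices to show that its states with $TS\psi=\psi$ form a real space of dimension one.

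Functions with $\mathcal R\psi=\bar\omega\psi$ and $TS\psi=\psi$ are determined by their values on the triangle $\theta_1\ge\theta_2\ge\theta_3\ge\theta_1-2\pi$. The only constraints there are that $\psi\in e^{i\pi/3}\mathbb R$ on the side $\theta_2=\theta_3$, and $\psi\in\mathbb R$ on the other two sides.

Let $f$ be $\pi$-periodic, with $f(x)=x$ on $[0,\pi/3]$ and $f(x)=(\pi-x)/2$ on $[\pi/3,\pi]$. The map $\psi\mapsto\tilde\psi=|\psi|e^{if(\arg\psi)}$ preserves the constraints and the modulus, and it does not raise the kinetic energy. So if $\psi$ is a ground state, $\tilde\psi$ is one too. Then $\operatorname{Re}\tilde\psi\ge|\psi|/2$ is a nonzero, nonnegative solution of the Schrödinger equation in the triangle. By the strong maximum principle, $\psi$ has no interior zeros.

Evaluation at an interior point is therefore injective on the ground space. If the dimension exceeded one, this evaluation would be onto $\mathbb C$, and some ground state would have phase in $(\pi/3,\pi)$ at that point. There $|f'|=1/2$, so minimality forces the phase to be locally constant. By analyticity it is then constant modulo $\pi$ on the whole plane, which contradicts $\psi(\theta+t)=\omega\psi(\theta)$.

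**Derivation of Eq. (2).** Call this state $|L\rangle$, and set $|R\rangle=S|L\rangle=T|L\rangle$. Both are analytic in $r$ [19]. The potential has two nondegenerate minima per cell, at $\pm\frac{2\pi}3(1,1,-2)$. For large $r$ the harmonic approximation [20] gives exactly two lowest states, one in each of the sectors $\bar\omega$ and $\omega$. The doublet is then the isolated ground level.

On the doublet, $T$ reverses only $\sigma^x$, and $S=-\sigma^z$. The operator $\mathcal R$ rotates the $yz$ plane by $2\pi/3$. The parities under $T$ and $S$ therefore give

$$\sin\theta_3\to g\sigma^x,\qquad \cos\theta_3\to{\rm const}+b\sigma^z,\qquad V_2-V_1\to v\sigma^y .$$

Applying $\mathcal R^{\pm1}$ yields Eq. (2), with $|b_2|=\sqrt3|b_1|=\frac{\sqrt3}2|b|$ and $|v_1|=\sqrt3|v_2|=\frac{\sqrt3}2|v|$.

At $r=0$,

$$|L\rangle\propto e^{i(\theta_1-\theta_2)/3}+\omega\, e^{i(\theta_3-\theta_1)/3}+\bar\omega\, e^{i(\theta_2-\theta_3)/3},$$

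and $|R\rangle$ has $\omega$ and $\bar\omega$ exchanged. This gives $g=\sqrt3/6$ and $|b|=1/3$. The voltage $V_2-V_1$ is proportional to the momentum component $p_3$, which equals $0,\frac13,-\frac13$ on the three waves. Thus $|\langle R|p_3|L\rangle|=\sqrt3/9$. The analytic functions $g,b,v$ are nonzero at $r=0$, so their zeros form a discrete set.

**Expansion of the coupled circuit.** Write the qubit gate charges as $\frac13+\gamma y_i$, and put $E_{ij}=\gamma^2x_{ij}$. With $\mathbf C=\mathbf C_0+\gamma\mathbf D$, charges $Q=2e(n+n_g)$ and $V=\mathbf C_0^{-1}Q$, the charging energy is

$$\tfrac12Q^T\mathbf C_0^{-1}Q-\tfrac\gamma2V^T\mathbf DV+\tfrac{\gamma^2}2(\mathbf DV)^T\mathbf C_0^{-1}\mathbf DV+O(\gamma^3).$$

Hence $H=H_0+\gamma H_1+\gamma^2H_2+O(\gamma^3)$. With $V_b$ the box voltage and all voltages now taken at $\gamma=0$,

$$H_1=2e\sum_iy_iV_i-\frac C2\sum_{\rm edges}\big[(V_2-V_b)^2+(V_1'-V_b)^2\big].$$

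Each term of $H_1$ involves at most one qubit. The only terms of $H_2$ that involve two qubits are, on each edge,

$$\frac{C^2}{C_b}V_2V_1'-\sum_{ij}x_{ij}\cos(\varphi_i-\varphi_j').$$

The box ground state is simple for all $q$, by the Perron–Frobenius theorem in the charge basis. The reference space $P_0$ is thus an isolated degenerate level $E$ of $H_0$. The exact $H_{\rm eff}$ is analytic in $(\gamma,y,x,q)$ for small $\gamma$ [19], with expansion [10]

$$H_{\rm eff}=E+\gamma P_0H_1P_0+\gamma^2P_0\Big[H_2-H_1\frac{1-P_0}{H_0-E}H_1\Big]P_0+O(\gamma^3).$$

The last product acts on two qubits only if its two factors of $H_1$ involve different qubits. Then neither qubit can be excited in the intermediate state, so only their common box is excited. The total coefficient of $V_2V_1'$ is

$$C^2\Big[\frac1{C_b}-2\sum_{m>0}\frac{|\langle m|V_b|0\rangle|^2}{\mathcal E_m-\mathcal E_0}\Big]=C^2\kappa(q),$$

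where the equality is second-order perturbation theory for $\mathcal E(q)$.

By Eq. (2), the two-qubit term on each edge is $\gamma^2$ times

$$
\begin{aligned}
&C^2\kappa\,(v_1\sigma^z+v_2\sigma^y)\otimes(v_1\sigma^z-v_2\sigma^y)\\
&-\sum_{ij}x_{ij}\Big[s_is_jg^2\,\sigma^x\otimes\sigma^x+(b_1\sigma^z+s_ib_2\sigma^y)\otimes(b_1\sigma^z+s_jb_2\sigma^y)\Big].
\end{aligned}\tag{S.1}
$$

This gives Eq. (4). All other multi-qubit terms are $O(\gamma^3)$.

The linear map from $(\kappa,x_{ij})$ to the five coefficients $XX,YY,YZ,ZY,ZZ$ is invertible. Indeed, $J_{yy}-(b_2/g)^2J_{xx}$ determines $\kappa$. The other four coefficients then determine the sums of $x_{ij}$ with the independent weights $s_is_j$, $s_i$, $s_j$ and $1$.

**Exact tuning.** The full Hamiltonian is real in the charge basis, so $T$ commutes with both low-energy projectors and with the SWT. To all orders, each Pauli string in $H_{\rm eff}$ therefore contains an even number of factors $\sigma^x$. Only $\sigma^y$ and $\sigma^z$ occur on a vertex, and only the five terms above occur on an edge.

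Let $\mathcal F_\gamma(y,x,q)$ list the exact vertex coefficients divided by $\gamma$ and the exact edge coefficients divided by $\gamma^2$. It has as many components as arguments, and it converges locally uniformly to a map $\mathcal F_0$ as $\gamma\to0$. The edge part of $\mathcal F_0$ is Eq. (S.1). Its vertex part is a function of $q$ plus a linear function of $y$, which is invertible because $v_1v_2\neq0$.

The band $\mathcal E(q)$ is analytic, periodic and nonconstant. So $\kappa$ changes sign at some point and is strictly monotone nearby. It follows that $\mathcal F_0$ has a continuous local inverse on a closed ball of some radius $2\varrho$ about zero.

For small $\gamma$, the map $\mathcal F_\gamma\circ\mathcal F_0^{-1}$ moves each point of that ball by at most $\varrho$. For any $|p|\le\varrho$, the map $p'\mapsto p+p'-\mathcal F_\gamma(\mathcal F_0^{-1}(p'))$ then sends the ball into itself. By Brouwer's theorem it has a fixed point, so $\mathcal F_\gamma$ attains $p$. For small enough $j_0$, this covers all the targets in Eq. (3). For two qubits no other Pauli strings exist, so $H_{\rm rest}=0$. ∎

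## Supplementary Material B: Bounds for circuits without gate charges

Shift the energy so that $E_1=0$, and change coordinates linearly so that $H=-\nabla^2+U$. Write $h=H_{\rm eff}$, so that $Hw=hw$ and $0\le h\le W$. The symbol $\lesssim$ hides absolute constants, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

**A comparison inequality and part (a).** Let $\chi$ be a disjoint family, $M$ a real $d\times d$ matrix, and $t=w-M\chi$. We show that for every $\tau\in(0,1)$ there is a positive semidefinite stoquastic matrix $K$ with

$$\|h-MKM^T\|_1\le5W\int|w||t|+\tau W\Big(d+2\int|t|^2\Big).\tag{S.2}$$

Take the function $\Theta=W(|w|+\tau|t|)/(|t|+\tau|w|)$, which lies between $\tau W$ and $W/\tau$. Set

$$\Gamma=\Theta-\Theta(H+\Theta)^{-1}\Theta,\qquad K_{ab}=\langle\chi_a|\Gamma|\chi_b\rangle .$$

The resolvent preserves positivity by the Feynman–Kac formula, so $K$ is stoquastic. It is positive semidefinite because

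$$\langle\phi|\Gamma|\phi\rangle=\min_f\big[\langle f|H|f\rangle+\langle f-\phi|\Theta|f-\phi\rangle\big].$$

For $y\in\mathbb R^d$, take $\phi=y\cdot M\chi$ and write $f=y\cdot w+f'$. Choosing $f'=0$ bounds the minimum from above. Dropping $\langle f'|H|f'\rangle\ge0$ and completing the square bounds it from below. Together these give

$$0\le y^T\Big(h+\int\Theta\,tt^T-MKM^T\Big)y\le\int\big(\Theta^{1/2}\,y\cdot t+\Theta^{-1/2}\,y\cdot hw\big)^2 .$$

Taking traces,

$$\|h-MKM^T\|_1\le\int\big(2\Theta|t|^2+2W|w||t|+W^2|w|^2/\Theta\big),$$

and inserting $\Theta$ gives Eq. (S.2). Part (a) follows with $M=1$ and $\tau\to0$.

**A sum rule.** Let $\psi_0>0$ be the ground state, and define

$$u=w/\psi_0,\qquad z=u/|u|,\qquad d\mu=\psi_0^2\,d\varphi,\qquad d\nu=|w|^2d\varphi .$$

Here $|u|\ge1$, because $\psi_0$ is a unit combination of the $w_a$. The measure $\nu$ has mass $d$, and $\int zz^Td\nu=1$. The eigenvalue equation reads

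$$\int\nabla f\cdot\nabla u_a\,d\mu=\int f\,(hu)_a\,d\mu .\tag{S.3}$$

In particular, $\int|\nabla z|^2d\nu\le\int|\nabla u|^2d\mu=\operatorname{Tr}h\le dW$.

Let $F$ be a real Lipschitz function of $z$, with matrix elements $F_{ji}$ between eigenstates of $H$. The double-commutator sum rule is

$$\int|\nabla F|^2d\nu=\sum_{i\le d}\sum_j(E_j-E_i)F_{ji}^2 .$$

The terms with $j\le d$ cancel in pairs. The rest is at least $G\operatorname{Tr}(PF^2-PFPF)$, where $P$ is the low-energy projector, with kernel $w(\varphi)\cdot w(\varphi')$. Hence

$$\iint(z\cdot z')^2\,|F(z)-F(z')|^2\,d\nu\,d\nu'\le\frac2G\int|\nabla F|^2d\nu .\tag{S.4}$$

Summing over components extends this to vector-valued $F$. We prove part (b) in five steps.

**Step 1: locating the wells.** For a unit vector $m$, the measure $(m\cdot z)^2d\nu$ is a probability measure. Put $D(m)=\int(m\cdot z)^2|m-z|^2d\nu$. Equation (S.4) with $F=z$ gives $\int D(z)\,d\nu\le2d\epsilon$.

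Call $m$ *good* if $D(m)<10^{-5}$. By Markov's inequality, a good $m$ has $\nu(|z-m|<0.01)\ge\frac12$. Two good vectors cannot lie at a distance in $[0.02,0.99]$. Otherwise this cap around one of them would contribute at least $\frac14\cdot10^{-4}\cdot\frac12>10^{-5}$ to $D$ of the other.

Choose a maximal set $c_1,\dots,c_k$ of good vectors with mutual distances at least $0.02$, and define

$$B_a=\{|z-c_a|<0.02\}\subset A_a=\{|z-c_a|<0.4\}.$$

The sets $A_a$ are disjoint, and $\frac12\le\nu_a:=\nu(B_a)\le\nu(A_a)\le2$. Outside $\bigcup_aB_a$ no value of $z$ is good, so this remainder has mass $\lesssim d\epsilon$.

For $|m-c_a|<0.01$ we have $1-\nu_a\le10^4D(m)$. Averaging over these caps gives $k-d\le\sum_a(1-\nu_a)\lesssim d\epsilon$. If $k>d$, move $k-d$ of the sets $B_a$ into the remainder. We may thus assume $k\le d$, and the remainder still has mass $\lesssim d\epsilon$.

Finally, set

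$$\epsilon_a=\frac1G\Big(W+\int_{A_a}|\nabla u|^2d\mu\Big),\qquad\text{so that}\quad\sum_a\epsilon_a\le2d\epsilon .$$

**Step 2: small caps carry little energy.** For a unit vector $m$ with $|m-c_a|\le0.02$, and for $0<s\le0.02$, we claim that

$$\int_{|z-m|\le3s}|\nabla z|^2d\nu\lesssim sG\epsilon_a.\tag{S.5}$$

Let $\Lambda=1-(1-s)mm^T$ and $\mathcal N(u)=|\Lambda u|$. Its gradient obeys $|\mathcal N'|\le1$, and its Hessian is

$$\mathcal N''(y,y)=\min_{x\in\mathbb R}|\Lambda(y-xu)|^2/\mathcal N\ \ge0 .$$

Where $|z-m|\le3s$, we have $\mathcal N\le4s|u|$. There, the component of any vector $y$ orthogonal to $z$ has length at most

$$3s|y\cdot m|+|y-(y\cdot m)m|\le4|\Lambda y|.$$

Thus $\mathcal N''(\nabla u,\nabla u)\ge|u||\nabla z|^2/(64s)$ on this set.

Let $\beta$ be $|u|$ times a Lipschitz cutoff in $z$ that equals 1 for $|z-c_a|\le0.1$ and vanishes outside $A_a$. Then $|\nabla\beta|\lesssim|\nabla u|$. Test Eq. (S.3) with the components of $\beta\mathcal N'(u)$ and sum:

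$$\int\beta\,\mathcal N''(\nabla u,\nabla u)\,d\mu=\int\big(\beta\,\mathcal N'\cdot hu-\nabla\beta\cdot\nabla\mathcal N\big)d\mu\lesssim W\nu(A_a)+\int_{A_a}|\nabla u|^2d\mu .$$

This proves Eq. (S.5).

**Step 3: concentration in each well.** Suppose that $B_a\cap\{|z-m|\le s\}$ has mass at least $\frac14$. Take

$$F(z)=\big(\vartheta(|z-m|)\,(z-m),\ \min(|z-m|,2s)\big),$$

where $\vartheta$ equals 1 up to $2s$, falls linearly to 0 at $3s$, and vanishes beyond. The Lipschitz constant of $F$ is absolute, and $F$ is constant for $|z-m|\ge3s$. Moreover, $|F(z)-F(z')|\ge\min(|z-z'|,s)$ whenever $|z'-m|\le s$.

Restrict the left side of Eq. (S.4) to $B_a\times B_a$, where $z\cdot z'\ge\frac12$, and use Eq. (S.5). Averaging over $z'$ yields a value $m'$ of $z$ on $B_a$, with $|m'-m|\le s$, such that

$$\int_{B_a}\min(|z-m'|,s)^2d\nu\le c_*s\epsilon_a ,$$

for an absolute constant $c_*$. If $s\ge16c_*\epsilon_a$, Markov's inequality shows that $(m',s/2)$ again satisfies the mass hypothesis.

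Start from $(c_a,0.02)$ and iterate until $s<16c_*\epsilon_a$. Call the last center $m_a$. It lies within $s$ of the center $m'$ produced at each scale $s$. Therefore, for all $s>0$,

$$\nu\big(B_a\cap\{|z-m_a|>s\}\big)\lesssim\min(1,\epsilon_a/s).$$

Integrating over $0<s\le2$ gives

$$\int_{B_a}|z-m_a|\,d\nu\lesssim\ell(\epsilon_a),\qquad\int_{B_a}|z-m_a|^2d\nu\lesssim\epsilon_a .$$

For $a\le k$, let $\chi_a=|w|1_{B_a}/\sqrt{\nu_a}$, and let column $a$ of $M$ be $\sqrt{\nu_a}\,m_a$. For $a>k$, let both vanish. Then $t=w-M\chi$ equals $|w|(z-m_a)$ on $B_a$ and equals $w$ on the remainder. Since $\ell$ is increasing and concave, writing $\ell=\ell(\epsilon)$ we obtain

$$\int|w||t|\lesssim d\ell,\qquad\int|t|^2\lesssim d\epsilon .\tag{S.6}$$

**Step 4: the frame and the stoquastic matrix.** We have $MM^T=\int(M\chi)(M\chi)^T$ and $|M\chi|\le|w|$. Hence

$$\|1-MM^T\|_1\le2\int|w||t|\lesssim d\ell .$$

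Let $O$ be an orthogonal polar factor of $M$. It follows that $\|M-O\|_1\lesssim d\ell$.

The singular value of $M$ with unit left singular vector $y$ is $\|y\cdot M\chi\|$, which differs from 1 by at most $\|y\cdot t\|$. So $\|M-O\|_2^2\le\int|t|^2\lesssim d\epsilon$. The frame $O^Tw$ therefore has $\eta\lesssim\epsilon$.

Equations (S.2) and (S.6) give a positive semidefinite stoquastic $K$ with $\|h-MKM^T\|_1\lesssim Wd\ell$. To replace $M$ by $O$, we first remove the large entries of $K$.

On a subspace of codimension $\lesssim d\ell$, both $MKM^T\le2W$ and $MM^T\ge\frac12$ hold as quadratic forms. Hence $K\le4W$ on a subspace of codimension $\lesssim d\ell$.

Let $I=\{a:K_{aa}>8W\}$. Rescaled to unit diagonal, the block of $K$ on $I$ is $1-A$, where $A$ has nonnegative entries and $A\le1$. By the Perron–Frobenius theorem, the eigenvalues of $1-A$ lie in $[0,2]$. Their mean is 1, so at least a third of them are $\ge\frac12$. Thus $K>4W$ on a subspace of dimension at least $|I|/3$, which forces $|I|\lesssim d\ell$.

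Let $K'$ be $K$ with the rows and columns in $I$ set to zero. It is stoquastic, and the same Perron–Frobenius argument gives $\|K'\|\le16W$. Now write

$$h-OK'O^T=(h-MKM^T)+(MK'M^T-OK'O^T)+M(K-K')M^T .$$

The first term has trace norm $\lesssim Wd\ell$. The second has trace norm at most $16W(2\|M-O\|_1+\|M-O\|_2^2)\lesssim Wd\ell$. The third has rank at most $2|I|$.

By Weyl's inequalities, the singular values of the left side beyond the first $2|I|$ therefore sum to $\lesssim Wd\ell$. Each of the first $2|I|$ is at most $17W$. Hence $\|O^ThO-K'\|_1\lesssim Wd\ell$, which is the required bound on $\delta$.

**Step 5: uniqueness of localized frames.** Let $w,w'$ be real frames with minimizing families $\chi,\chi'$, and put $\zeta=d(\eta+\eta')$. The matrix $\Omega_{ab}=\langle w_a|w'_b\rangle$ is orthogonal. The matrix $A_{ab}=\langle\chi_a|\chi'_b\rangle$ has nonnegative entries and norm at most 1. Bessel's inequality gives $\|A-\Omega\|_2^2\lesssim\zeta$. Therefore

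$$\sum_a\sum_{b\ne b'}A_{ab}^2A_{ab'}^2\le\|A^TA-1\|_2^2\lesssim\zeta .$$

All but $O(\zeta)$ rows of $A$ have norm at least $\frac12$. In such a row, the inner sum is at least a quarter of the sum of squares of all entries except the largest. So the rows of $\Omega$ are approximated by coordinate vectors with total squared error $\lesssim\zeta$.

Rows with error below $1/\sqrt2$ select distinct coordinate vectors, because the rows of $\Omega$ are orthonormal. Reassigning the other $O(\zeta)$ rows gives a permutation matrix $\pi$ with $\|\Omega-\pi\|_2^2\lesssim\zeta$. This completes part (b).

**Part (c).** Let $\Pi$ be the matrix of the involution in any real frame. It is symmetric and traceless, and it commutes with $h$. The transformed frame has the same $\eta$, so Step 5 gives a permutation matrix $\pi$ with $\|\pi-\Pi\|_2^2\lesssim\eta$.

For small $\eta$, the integer matrix $\pi$ is also symmetric and traceless. Then $\operatorname{Tr}(\pi K)\le0$ for every stoquastic $K$, and so $\operatorname{Tr}(\pi h)\le4\delta$.

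Put $X=\pi-\Pi$. From $\pi^2=\Pi^2=1$ we get $X+\Pi X\Pi=-\Pi X^2$. Hence $|\operatorname{Tr}Xh|=\frac12|\operatorname{Tr}\Pi X^2h|\lesssim W\eta$, and

$$J_{zz}=\tfrac14\operatorname{Tr}(\Pi h)\le\delta+O(W\eta).\tag{S.7}$$

If $\eta$ is not small, Eq. (S.7) follows from $|J_{zz}|\le W$. Applying it to the frame of part (b) proves part (c).

**Part (d).** Take the Kronig–Penney ring of length $4L$,

$$H=-\partial_\varphi^2-2\sum_{a=0}^3\delta_{\rm Dirac}(\varphi-aL),$$

with the half turn as the involution. Its bound states have energy $-k^2$ and Bloch phase $p\in\{0,\pm\pi/2,\pi\}$, where

$$\cos p=\cosh kL-k^{-1}\sinh kL .$$

The states $p=0,\pi$ are even and the states $p=\pm\pi/2$ are odd. With $x=e^{-L}$ and $L\to\infty$, the solution is $k=1+2x\cos p-4Lx^2\cos^2p+O(x^2)$. Thus

$$E(p)=-1-4x\cos p+8Lx^2\cos^2p+O(x^2).$$

The potential is a negative quadratic form of rank four, so the fifth level lies in $[0,\pi^2/L^2]$. Consequently $W=8x(1+o(1))$, $G\to1$, and

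$$J_{zz}=4Lx^2+O(x^2)=\big(\tfrac1{16}+o(1)\big)W\ell(\epsilon).$$

For each $L$, replace the delta comb by an $L$-periodic Fejér kernel of high order. This changes the five lowest levels arbitrarily little and gives a smooth periodic potential of the form (1). Equation (S.7) then yields the lower bound on $\delta$ in every frame with $\eta=O(\epsilon)$. ∎
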